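\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\uS}{\underline S}
\newcommand{\PP}{\mathbf P}
\newcommand{\Pc}{\mathbf P_{\mathrm c}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\DV}{\mathcal D_V}
\newcommand{\per}[1]{\Sigma^{\mathrm{per}}_{#1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ord}{ord}
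\DeclareMathOperator{\card}{card}

\begin{document}

\title[Sharp distortion criteria for special semi-flows]{Sharp distortion criteria for the pressure of special semi-flows over countable state Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaerisch, Kesseb\"ohmer and Lamei proved for H\"older data that the pressure of a special semi-flow over a countable state Markov shift equals an induced Gurevi\v c pressure and is exhausted by compact invariant sets. We extend both identities to continuous data whose distortion is small compared with flow time. For irreducible shifts and flows of finite entropy we then determine exactly which sublinear bounds on the distortion of the potential guarantee each identity. The two answers differ: one is a growth condition on the least duration of long loops, the other is the divergence of a series. When this series converges, the pressure is not even determined by the integrals of the potential along closed orbits. Finally, we show that a modulus of continuity guarantees the identities for all shifts and height functions if and only if it is summable, already for the entropy.
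\end{abstract}

\keywords{thermodynamic formalism; induced pressure; countable state Markov shift; special flows; infinite invariant measures}
\subjclass[2020]{37D35; 37A40}
\maketitle

\section{Introduction and statement of main results}

Let $\Sigma\subset I^{\N}$ be a one-sided topological Markov shift with countable alphabet $I$, incidence matrix $A$ without zero rows, and shift map $\sigma$. We write $\Sigma^*$ for the set of admissible words, $|\omega|$ for the length of a word and $[\omega]$ for its cylinder. A \emph{loop at} $a\in I$ is a word $\omega$ with $\omega_1=a$ and $\omega a\in\Sigma^*$. The set of these loops is $\per a$, and $\overline\omega$ is the periodic point $\omega\omega\cdots$. For $f:\Sigma\to\R$ let $S_nf:=\sum_{i<n}f\circ\sigma^i$ and
\[
S_\omega f:=\sup_{[\omega]}S_{|\omega|}f,\qquad
\uS_\omega f:=\inf_{[\omega]}S_{|\omega|}f,\qquad
D_\omega f:=S_\omega f-\uS_\omega f .
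\]
We call $D_\omega f$ the \emph{distortion} of $f$ on $\omega$. The supremum of the oscillations of $f$ on cylinders of length $n$ is denoted by $\var_nf$.

A \emph{height function} is a continuous $\tau:\Sigma\to(0,\infty)$ with $\sum_{i\ge0}\tau\circ\sigma^i=\infty$ everywhere. It need not be bounded away from zero. It defines the special semi-flow $\Phi=(\varphi_s)_{s\ge0}$, which moves points vertically with unit speed in
\[
Y:=\{(x,s):x\in\Sigma,\ 0\le s\le\tau(x)\}\big/\,(x,\tau(x))\sim(\sigma x,0).
\]
Potentials $g:Y\to\R$ are always continuous, and $\Delta_g(x):=\int_0^{\tau(x)}g(x,s)\,ds$. The pressure of $g$ is
\[
\PP(g\mid\Phi):=\sup_m\Big\{h(\varphi_1,m)+\int g\,dm\Big\},
\]
where $m$ runs through the ergodic $\Phi$-invariant probability measures with $g\in L^1(m)$. We put $h(\Phi):=\PP(0\mid\Phi)$, and we let $\Pc(g\mid\Phi)$ be the supremum of $\PP(g|_C\mid\Phi|_C)$ over all compact invariant sets $C\subset Y$.

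\begin{defn}[\cite{JKL}]
The \emph{$\tau$-induced pressure} of $f:\Sigma\to\R$ with respect to $\per a$ is
\[
\cP_\tau(f,\per a):=\limsup_{T\to\infty}\frac1T\log
\sum_{\substack{\omega\in\per a\\ T-1<S_\omega\tau\le T}}\exp S_\omega f .
\]
We write $\cP^\circ_\tau(f,\per a)$ for the closed orbit version, in which $S_\omega\tau$ and $S_\omega f$ are replaced by $S_{|\omega|}\tau(\overline\omega)$ and $S_{|\omega|}f(\overline\omega)$.
\end{defn}

For H\"older continuous $\tau$ and $\Delta_g$, Jaerisch, Kesseb\"ohmer and Lamei \cite[Theorem 1.2]{JKL} proved the \emph{variational principle}
\begin{equation}\label{VP}
\PP(g\mid\Phi)=\sup_{a\in I}\cP_\tau(\Delta_g,\per a)
\end{equation}
and the \emph{exhausting principle}
\begin{equation}\label{EP}
\PP(g\mid\Phi)=\Pc(g\mid\Phi).
\end{equation}
This extended work of Savchenko \cite{Sav} and of Barreira and Iommi \cite{BI}. Independently, Kempton \cite{Kem} obtained a closed orbit version for mixing shifts and summable variations; see also \cite[Section 3]{IJT}.

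More is known when $\inf\tau>0$. On compact spaces continuity is enough (cf.\ \cite{XC}). In discrete time, Fiebig, Fiebig and Yuri \cite{FFY} proved a variational principle for continuous potentials under a mild distortion condition, and approximation in entropy by compactly supported measures is studied in \cite{Tak,ITV}. For flows, see \cite{Vel} for uniformly continuous data and \cite{IJV} for the approximation of free energy by compactly supported measures.

When $\inf\tau=0$, invariant probability measures of the flow can come from infinite measures on $\Sigma$. In this generality we know of no earlier version of \eqref{VP} or \eqref{EP} which allows unbounded distortion. Our aim is to find out how far the two identities extend.

\subsection*{Distortion measured in flow time}

\begin{defn}
Let $f:\Sigma\to\R$ be continuous and bounded on each $[i]$, $i\in I$. We call $f$ \emph{tempered} (with respect to $\tau$) if
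\[
\sup_{\omega\in\per a}\big(D_\omega f-\epsilon\,\uS_\omega\tau\big)<\infty
\]
for every $a\in I$ and every $\epsilon>0$. We call $f$ \emph{dominated} if for every $a\in I$ this holds for some $\epsilon>0$.
\end{defn}

\begin{thm}\label{thm:general}
Let $\tau$ be a height function and $g$ a potential.
\begin{enumerate}
\item If $\tau$ and $\Delta_g$ are tempered, then
\[
\PP(g\mid\Phi)=\sup_{a\in I}\cP_\tau(\Delta_g,\per a)
=\sup_{a\in I}\cP^\circ_\tau(\Delta_g,\per a)=\Pc(g\mid\Phi).
\]
If $A$ is irreducible, the induced pressures do not depend on $a$.
\item If $\tau$ and $\Delta_g$ are dominated, then $\PP(g\mid\Phi)=\Pc(g\mid\Phi)$.
\end{enumerate}
\end{thm}

\begin{rem}
Since $D_\omega f\le\sum_{n\le|\omega|}\var_nf$, part (1) covers summable variations, and it covers uniformly continuous data when $\inf\tau>0$. (If the first few variations are infinite, apply it to a higher block presentation. This does not change the flow.) Part (2) needs no modulus of continuity. For instance, if $\var_1\log\tau<\infty$, then $\tau$ and $\Delta_g$ are dominated for every bounded continuous $g$.
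\end{rem}

\subsection*{Necessary and sufficient conditions}

A \emph{gauge} is a function $V:\N\to[1,\infty)$ with $V(1)=1$ such that $V(n)$ and $n/V(n)$ are both non-decreasing and unbounded. Let
\[
\DV:=\Big\{f\in C(\Sigma,\R):\ \sup_{\omega\in\Sigma^*}\frac{D_\omega f}{V(|\omega|)}<\infty\Big\}.
\]
Every uniformly continuous $f$ with $\var_1f<\infty$ lies in some $\DV$: take $V(n)$ proportional to $\sum_{k\le n}(\var_kf+1/k)$. The \emph{discretising sequence} of $V$ is given by $n_0:=1$ and
\[
n_{j+1}:=\min\Big\{n:\ V(n)\ge2V(n_j)\ \text{ and }\ \frac n{V(n)}\ge\frac{2n_j}{V(n_j)}\Big\}.
\]
This is a standard device for quasiconcave functions, see e.g.\ \cite{GP}. For irreducible $A$ and a fixed $a\in I$, the height function enters our criteria through the least duration of long loops,
\[
t(n):=\inf\{S_\omega\tau:\ \omega\in\per a,\ |\omega|\ge n\}.
\]
The following is our main result.

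\begin{thm}\label{thm:main}
Let $A$ be irreducible, let $a\in I$ and let $V$ be a gauge. Let $\tau$ be a tempered (for instance, H\"older continuous) height function with $h(\Phi)<\infty$. Then the following are equivalent.
\begin{itemize}
\item[(A1)] $\PP(g\mid\Phi)=\cP_\tau(\Delta_g,\per a)$ whenever $\Delta_g\in\DV$.
\item[(A2)] $\PP(g\mid\Phi)=\cP^\circ_\tau(\Delta_g,\per a)$ whenever $\Delta_g\in\DV$.
\item[(A3)] $\displaystyle\lim_{n\to\infty}t(n)/V(n)=\infty$.
\end{itemize}
The following are also equivalent.
\begin{itemize}
\item[(B1)] $\PP(g\mid\Phi)=\Pc(g\mid\Phi)$ whenever $\Delta_g\in\DV$.
\item[(B2)] If $\Delta_g,\Delta_{g'}\in\DV$ and $g,g'$ have the same integral along every closed orbit, then $\PP(g\mid\Phi)=\PP(g'\mid\Phi)$.
\item[(B3)] For every ergodic $\sigma$-invariant measure $\mu$, finite or infinite, with $\int\tau\,d\mu<\infty$, we have $\sup_nS_n\tau/V(n)=\infty$ $\mu$-almost everywhere.
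\item[(B4)] $\displaystyle\sum_{j\ge0}t(n_j)/V(n_j)=\infty$.
\end{itemize}
If $\tau$ is assumed to lie in $\DV$ instead of being tempered, we still have \textup{(A1)}$\iff$\textup{(A3)} and \textup{(B1)}$\iff$\textup{(B2)}$\iff$\textup{(B3)}.
\end{thm}

By (B2), when the series converges no definition of pressure in terms of closed orbits can agree with $\PP$ on all of $\DV$. Finite entropy is used only for the necessity of (A3), (B3) and (B4). It cannot be omitted from the theorem, see Remark \ref{rem:infinite}. All our counterexamples have $\Delta_g$ bounded and uniformly continuous, which leads to the next statement.

\begin{cor}\label{cor:uc}
Let $A$ be irreducible and let $\tau$ be tempered with $h(\Phi)<\infty$. Each of \eqref{VP} and \eqref{EP} holds for all $g$ with bounded uniformly continuous $\Delta_g$ if and only if $\inf_nt(n)/n>0$.
\end{cor}

As an illustration, take the renewal shift and the geometric potential of the harmonic $\alpha$-Farey map \cite[Example 3.4]{JKL} as height function. For distortion of order $\log n\,(\log\log n)^\kappa$, the variational principle holds for all potentials exactly when $\kappa<0$, and the exhausting principle exactly when $\kappa\le1$ (Example \ref{ex}).

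\subsection*{Summable variations as the universal threshold}

If a single modulus of continuity is to serve for all shifts and all height functions, then it has to be summable. This is already forced by $g=0$.

\begin{thm}\label{thm:entropy}
Let $(v_n)$ be a non-increasing null sequence with $\sum_nv_n=\infty$, and let $\epsilon>0$. There are a mixing Markov shift and a bounded height function $\tau$ with $\var_n\tau=O(v_n)$ such that
\[
\tfrac12\log2\le h(\Phi)\le\log3,
\]
whereas $\Pc(0\mid\Phi)$, $\cP_\tau(0,\per b)$ and $\cP^\circ_\tau(0,\per b)$ are at most $\epsilon$ for all $b\in I$.
\end{thm}

Theorem \ref{thm:general} is proved in Section \ref{sec:loops}. The two halves of Theorem \ref{thm:main} are proved in Sections \ref{sec:B} and \ref{sec:A}, and Theorem \ref{thm:entropy} in Section \ref{sec:entropy}.

\section{Loop spaces and basic estimates}\label{sec:loops}

\subsection{Returns to a cylinder}

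We use without comment the inequalities $S_{\omega\omega'}f\le S_\omega f+S_{\omega'}f$ and $\uS_{\omega\omega'}f\ge\uS_\omega f+\uS_{\omega'}f$. As in \cite{BRW}, every continuous $f:\Sigma\to\R$ comes from a potential: the function
\[
g_f(x,s):=6f(x)\,s\,(\tau(x)-s)/\tau(x)^3
\]
is continuous on $Y$, with $\Delta_{g_f}=f$ and $\Delta_{|g_f|}=|f|$.

Let $w\in\Sigma^*$ and $E=[w]$. For $x\in E$ let $\ell_k(x)$ be the time of the $k$-th return to $E$, let $\sigma_E:=\sigma^{\ell_1}$, and let $\omega^k(x):=x_1\cdots x_{\ell_k(x)}$. Let $\cL_k(w)$ be the set of words $\omega$ such that $\omega w$ is admissible, begins with $w$ and contains exactly $k+1$ (possibly overlapping) occurrences of $w$. Then $\cL_k(w)\subset\per{w_1}$ and $\omega^k(x)\in\cL_k(w)$. For $\omega\in\cL_k(w)$ we have $\{x\in E:\omega^k(x)=\omega\}=[\omega w]$. Words from $\cL_k(w)$ can be concatenated freely, and an infinite concatenation starting with $\omega$ lies in $[\omega w]$. Hence concatenation is an injection $\cL_k(w)^\N\to E$ which intertwines the shift with $\sigma_E^k$.

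Let $\cE(\tau)$ be the set of non-zero ergodic $\sigma$-invariant Borel measures $\mu$, finite or infinite, with $\int\tau\,d\mu<\infty$. We need the following results of Ambrose--Kakutani, Hopf, Kac, Abramov, Krengel \cite{Kre} and Savchenko \cite[Theorem 1]{Sav}. They require no modulus of continuity of $\tau$. For semi-flows see \cite[proof of Lemma 4.1]{JKL} and \cite[Sections 2.3--2.5]{IJT}, and for inducing see \cite[Section 1.5]{Aar}.

\begin{fact}\label{fact}
The ergodic $\Phi$-invariant probability measures are the measures $m_\mu:=(\mu\times\mathrm{Leb})|_Y/\int\tau\,d\mu$ with $\mu\in\cE(\tau)$. Every $\mu\in\cE(\tau)$ is conservative. If $\mu(E)=1$, then $\mu|_E$ is invariant and ergodic for $\sigma_E$, and
\[
h(\varphi_1,m_\mu)=\frac{h(\sigma_E,\mu|_E)}{\int\tau\,d\mu},\qquad
\int_ES_{\ell_1}f\,d\mu=\int f\,d\mu\quad(f\ge0\text{ or }f\in L^1(\mu)).
\]
Conversely, an ergodic $\sigma_E$-invariant probability measure $P$ is the restriction to $E$ of the ergodic $\sigma$-invariant measure $B\mapsto\int S_{\ell_1}\1_B\,dP$, its \emph{Kac measure}.
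\end{fact}

We call $E=[w]$ a \emph{base} for $\mu\in\cE(\tau)$ if $\inf_E\tau>0$ and $\mu(E)>0$. Then $\mu(E)<\infty$, and we always rescale $\mu$ so that $\mu(E)=1$. Each $[b]$ is a countable union of cylinders on which $\inf\tau>0$, so it contains a base if $\mu([b])>0$. By Birkhoff's theorem,
\begin{equation}\label{birk}
\frac1kS_{\ell_k(x)}f(x)\longrightarrow\int f\,d\mu\quad\text{for a.e.\ }x\in E\qquad(f\ge0\text{ or }f\in L^1(\mu)).
\end{equation}
If $g\in L^1(m_\mu)$, we write $\cF(\mu,g):=h(\varphi_1,m_\mu)+\int g\,dm_\mu$. For $\beta\in\R$ we then have
\begin{equation}\label{free}
\big(\cF(\mu,g)-\beta\big)\int\tau\,d\mu=h(\sigma_E,\mu|_E)+\int(\Delta_g-\beta\tau)\,d\mu .
\end{equation}

\begin{rem}\label{rem:compact}
Suppose that $m_\mu$ is carried by a compact invariant set $C$. Then $K:=\{x:(x,0)\in C\}$ is compact with $\sigma K\subset K$, so only finitely many letters occur in $K$. The measure $\mu$ is carried by $\sigma^{-1}K$, hence by $K$, and it is finite because $\inf_K\tau>0$. If $A$ is irreducible, then $K$ lies in an irreducible Markov subshift with finite alphabet, where periodic orbit measures are weak$^*$ dense. In that case $\int f\,d\mu\ge0$ for every continuous $f$ whose sums along all periodic orbits are non-negative.
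\end{rem}

\subsection{Partition functions on loop spaces}

In this subsection $\tau$ and $g$ are only continuous, unless more is stated.

\begin{lem}\label{lem:kraft}
Let $\beta\in\R$ with $\beta\ge\Pc(g\mid\Phi)$, and put $\psi:=\Delta_g-\beta\tau$. Then
\[
\sum_{\omega\in\cL_k(w)}\exp\uS_\omega\psi\le1\qquad(w\in\Sigma^*,\ k\in\N).
\]
\end{lem}

\begin{proof}
Let $F\subset\cL_k(w)$ be a finite non-empty set of words with $\uS_\omega\psi>-\infty$. Put $Z:=\sum_{\omega\in F}\exp\uS_\omega\psi$, $p_\omega:=Z^{-1}\exp\uS_\omega\psi$ and $H:=-\sum p_\omega\log p_\omega$. Let $P$ be the law on $E=[w]$ of an infinite concatenation of independent words with distribution $p$. Then $(\sigma_E^k,P)$ is Bernoulli with entropy $H$. For $0\le i<k$, each of the systems $(\sigma_E^k,P)$ and $(\sigma_E^k,P\circ\sigma_E^{-i})$ is a factor of the other. Hence $\frac1k\sum_{i<k}P\circ\sigma_E^{-i}$ is an ergodic $\sigma_E$-invariant measure with entropy $H/k$.

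Its Kac measure $\nu$ is finite and involves only finitely many letters. So $m_\nu$ is carried by a compact invariant set, and $\cF(\nu,g)\le\beta$. By \eqref{free},
\[
0\ge H+k\int\psi\,d\nu=H+\int S_{\ell_k}\psi\,dP\ge H+\sum_{\omega\in F}p_\omega\uS_\omega\psi=\log Z.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:count}
In Lemma \ref{lem:kraft}, assume also that $\tau$ and $\Delta_g$ are bounded on each $[i]$. For every $a\in I$ there is $C>0$ such that
\[
\sum_{\omega\in\per a,\ S_\omega\tau\le T}\exp\uS_\omega\psi\le C(T+1)\qquad(T\ge0).
\]
In particular, if $h(\Phi)<\infty$, then for some $C>0$,
\begin{equation}\label{count}
\card\{\omega\in\per a:S_\omega\tau\le T\}\le C(T+1)\e^{h(\Phi)T}.
\end{equation}
\end{cor}

\begin{proof}
We may assume $\per a\ne\emptyset$. Taking a high power of a loop, we find $\gamma\in\per a$ with $c:=\inf_{[\gamma]}\tau>0$. If $\omega\in\per a$ and $S_\omega\tau\le T$, then $\gamma\omega\in\cL_k(\gamma)$ for some $k$ with $ck\le S_\gamma\tau+T$. Since $\uS_\omega\psi\le\uS_{\gamma\omega}\psi-\uS_\gamma\psi$, it remains to sum Lemma \ref{lem:kraft} over these $k$. For \eqref{count} take $g=0$ and $\beta=h(\Phi)$.
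\end{proof}

The next lemma is a form of Barron's code length bound (cf.\ \cite[Section II.1]{Shi}). The entropy in it may be infinite.

\begin{lem}\label{lem:barron}
Let $E=[w]$ be a base for $\mu\in\cE(\tau)$. Let $q:\per{w_1}\to[0,\infty)$ satisfy $M:=\sup_k\sum_{\omega\in\cL_k(w)}q(\omega)<\infty$. Then
\[
\limsup_{k\to\infty}\frac1k\log q(\omega^k(x))\le-h(\sigma_E,\mu|_E)\quad\text{for a.e.\ }x\in E.
\]
\end{lem}

\begin{proof}
The set of $x\in E$ with $q(\omega^k(x))>k^2\mu([\omega^k(x)w])$ has measure at most $M/k^2$. By the Borel--Cantelli lemma it suffices to show that a.e.
\[
\liminf_{k\to\infty}-\frac1k\log\mu([\omega^k(x)w])\ge h(\sigma_E,\mu|_E).
\]
The partition $\xi:=\{[\omega w]:\omega\in\cL_1(w)\}$ generates, and $[\omega^k(x)w]$ is the atom of $\bigvee_{i<k}\sigma_E^{-i}\xi$ containing $x$. Let $\xi_r$ be finite partitions increasing to $\xi$. By the Shannon--McMillan--Breiman theorem the lower limit is at least $h(\sigma_E,\mu|_E,\xi_r)$ for every $r$. These numbers tend to $h(\sigma_E,\mu|_E)$.
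\end{proof}

\begin{prop}\label{prop:defect}
Let $\beta\in\R$ with $\beta\ge\Pc(g\mid\Phi)$. Let $E$ be a base for $\mu\in\cE(\tau)$, where $g\in L^1(m_\mu)$. Then for a.e.\ $x\in E$,
\[
\big(\cF(\mu,g)-\beta\big)\int\tau\,d\mu\le\liminf_{k\to\infty}\frac1kD_{\omega^k(x)}(\Delta_g-\beta\tau).
\]
\end{prop}

\begin{proof}
Let $\psi:=\Delta_g-\beta\tau$. By Lemma \ref{lem:kraft} we may apply Lemma \ref{lem:barron} to $q(\omega):=\exp\uS_\omega\psi$. Since $\uS_{\omega^k(x)}\psi\ge S_{\ell_k(x)}\psi(x)-D_{\omega^k(x)}\psi$, the claim follows from \eqref{birk} and \eqref{free}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

\begin{proof}[Proof of (1)]
For every loop $\omega$ choose any numbers $\tau_\omega\in[\uS_\omega\tau,S_\omega\tau]$ and $\delta_\omega\in[\uS_\omega\Delta_g,S_\omega\Delta_g]$, and put
\[
Q_a:=\limsup_{T\to\infty}\frac1T\log\sum_{\omega\in\per a,\ T-1<\tau_\omega\le T}\e^{\delta_\omega}.
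\]
Both versions of the induced pressure are of this form. Summing over integer values of $T$ shows that
\begin{equation}\label{tail}
\beta>Q_a\quad\Longrightarrow\quad
\sum_{\omega\in\per a,\ \tau_\omega>T_0}\e^{\delta_\omega-\beta\tau_\omega}<\infty\ \text{ for some }T_0 .
\end{equation}

We first show $Q_a\le\Pc(g\mid\Phi)$. Let $\beta\ge\Pc(g\mid\Phi)$ be real, let $\psi:=\Delta_g-\beta\tau$ and let $\epsilon>0$. If $T-1<\tau_\omega\le T$, then $D_\omega\tau$ and $D_\omega\Delta_g$ are at most $\epsilon T+C_\epsilon$. Hence
\[
S_\omega\tau\le(1+\epsilon)T+C_\epsilon,\qquad
\delta_\omega\le\uS_\omega\psi+\beta T+|\beta|+(1+|\beta|)(\epsilon T+C_\epsilon).
\]
Corollary \ref{cor:count} gives $Q_a\le\beta+(1+|\beta|)\epsilon$, as required.

Now let $\mu\in\cE(\tau)$ with $g\in L^1(m_\mu)$, and let $E\subset[b]$ be a base for $\mu$. Let $a=b$, or let $a$ be arbitrary if $A$ is irreducible. There are words $\alpha,\alpha'$, possibly empty, such that $\omega\mapsto\hat\omega:=\alpha\omega\alpha'$ maps $\per b$ injectively into $\per a$. Let $\beta>Q_a$ and take $T_0$ from \eqref{tail}. Put $q(\omega):=\exp(\delta_{\hat\omega}-\beta\tau_{\hat\omega})$ if $\tau_{\hat\omega}>T_0$, and $q(\omega):=0$ otherwise. Then $q$ is summable. For a.e.\ $x\in E$ and $\omega=\omega^k(x)$, temperedness and \eqref{birk} give
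\[
|\tau_{\hat\omega}-S_{\ell_k}\tau(x)|+|\delta_{\hat\omega}-S_{\ell_k}\Delta_g(x)|\le D_\omega\tau+D_\omega\Delta_g+O(1)=o(k).
\]
Thus $\frac1k\log q(\omega^k(x))\to\int(\Delta_g-\beta\tau)\,d\mu$. Lemma \ref{lem:barron} and \eqref{free} yield $\cF(\mu,g)\le\beta$.

We have shown $\PP(g\mid\Phi)\le\sup_aQ_a\le\Pc(g\mid\Phi)$, and the same without the supremum if $A$ is irreducible. Since $\Pc\le\PP$, the proof is complete.
\end{proof}

\begin{proof}[Proof of (2)]
Take $\beta$, $\mu$ and $E$ as in Proposition \ref{prop:defect}. The function $\psi:=\Delta_g-\beta\tau$ is dominated. For $x\in E$ let $e_r(x)$ be the oscillation of $y\mapsto S_{\ell_1(x)}\psi(y)$ on $[\omega^r(x)]$. By continuity, $e_r$ decreases to $0$. Moreover $e_1(x)=D_{\omega^1(x)}\psi\le C(1+S_{\ell_1}\tau(x))$ is integrable over $E$. So $\int_Ee_r\,d\mu\to0$. From $D_{\omega^k(x)}\psi\le\sum_{i<k}e_{k-i}(\sigma_E^ix)$ we obtain
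\[
\int_E\frac1kD_{\omega^k(x)}\psi\,d\mu(x)\le\frac1k\sum_{r=1}^k\int_Ee_r\,d\mu\longrightarrow0 .
\]
By Fatou's lemma the lower limit in Proposition \ref{prop:defect} vanishes a.e. Hence $\cF(\mu,g)\le\beta$.
\end{proof}

\section{The exhausting principle and slow measures}\label{sec:B}

In this section and the next, $A$ is irreducible, $a\in I$ and the gauge $V$ are fixed, and $\tau$ is bounded on each $[i]$. Joining a loop at $b$ to $a$ by fixed words gives constants $C_b$ with
\begin{equation}\label{tb}
t(|\omega|)\le S_\omega\tau+C_b\qquad(\omega\in\per b).
\end{equation}

\subsection{Gauges}

Call a sequence $(m_j)$ in $\N$ \emph{lacunary} if both $V(m_j)$ and $m_j/V(m_j)$ at least double at each step. The discretising sequence $(n_j)$ is lacunary, with $V(n_j)\ge2^j$ and $n_j/V(n_j)\ge2^j$.

\begin{lem}
For every lacunary sequence $(m_j)$ and every $n\in\N$,
\begin{equation}\label{lac}
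\sum_jV(m_j)\min\Big\{1,\frac n{m_j}\Big\}\le4V(n),\qquad
\sum_j\frac{\min\{m_j,n\}}{V(m_j)}\le\frac{4n}{V(n)}.
\end{equation}
The discretising sequence also satisfies
\begin{equation}\label{disc}
\inf_jV(n_j)\Big(1+\frac n{n_j}\Big)\le8V(n).
\end{equation}
\end{lem}

\begin{proof}
For \eqref{lac}, split each sum according to whether $m_j\le n$ or $m_j>n$. Each part is bounded by a geometric series with ratio $1/2$. Its first term is $V(n)$ for the first sum and $n/V(n)$ for the second.

For \eqref{disc}, choose $j$ with $n_j\le n\le n':=n_{j+1}-1$. One of the two conditions defining $n_{j+1}$ fails at $n'$. If $n'/V(n')<2n_j/V(n_j)$, the same inequality holds for $n$, and $V(n_j)(1+n/n_j)\le2nV(n_j)/n_j\le4V(n)$. If $V(n')<2V(n_j)$, then $V(n_{j+1})\le2V(n')\le4V(n)$, and we use the index $j+1$.
\end{proof}

\subsection{Existence of slow measures}

We call $\mu\in\cE(\tau)$ \emph{slow} if $\sup_nS_n\tau/V(n)<\infty$ on a set of positive measure. Thus (B3) says that there is no slow measure. Let $\mu$ be slow, and choose a base $E=[w]$ which meets this set in positive measure. Since $\1_E\le\tau/\inf_E\tau$, there is $L\ge1$ such that
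\begin{equation}\label{G}
G:=\{x\in E:\ S_n\1_E(x)\le LV(n)\text{ for all }n\in\N\}\quad\text{satisfies}\quad\mu(G)>0 .
\end{equation}

The function $t$ is non-decreasing and subadditive. Therefore
\[
\hat t(s):=\inf_{n\in\N}(1+s/n)\,t(n)\qquad(s\ge0)
\]
is non-negative, non-decreasing and concave, and $t\le\hat t\le2t$ on $\N$.

\begin{prop}\label{prop:slow}
Let $\tau$ be dominated. A slow measure exists if and only if $\sum_jt(n_j)/V(n_j)<\infty$.
\end{prop}

\begin{proof}
Let $\mu$ be slow, with $E$, $L$, $G$ as in \eqref{G}. Given $s\in\N$, put $k:=\lfloor LV(s)\rfloor+1\le2LV(s)$. Almost everywhere on $G$ we have $k=S_{\ell_k}\1_E\le LV(\ell_k)$. Hence $\ell_k>s$, and so $\sum_{i<k}\min\{\ell_1\circ\sigma_E^i,s\}\ge s$. Integration gives
\begin{equation}\label{wander}
\int_E\min\{\ell_1,s\}\,d\mu\ge\frac{\mu(G)}{2L}\cdot\frac s{V(s)} .
\end{equation}
In particular $\int_E\ell_1\,d\mu=\infty$. On the other hand, \eqref{tb} and domination give $t(\ell_1)\le C(1+S_{\ell_1}\tau)$ on $E$. Thus $\int_E\hat t(\ell_1)\,d\mu<\infty$.

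The numbers $b_1:=\hat t(1)$ and $b_s:=\hat t(s)-\hat t(s-1)$, $s\ge2$, decrease to a limit $b_\infty\ge0$. With $\rho_s:=b_s-b_{s+1}\ge0$ we have
\[
\hat t(n)=b_\infty n+\sum_{s\ge1}\rho_s\min\{n,s\}\qquad(n\in\N).
\]
As $\hat t(\ell_1)$ is integrable and $\ell_1$ is not, $b_\infty=0$. Now \eqref{lac} and \eqref{wander} give
\[
\sum_j\frac{t(n_j)}{V(n_j)}\le\sum_s\rho_s\sum_j\frac{\min\{n_j,s\}}{V(n_j)}
\le4\sum_s\frac{\rho_s\,s}{V(s)}\le\frac{8L}{\mu(G)}\int_E\hat t(\ell_1)\,d\mu<\infty .
\]

Conversely, suppose that the series converges. Choose $\zeta_j\in\per a$ with $|\zeta_j|\ge n_j$ and $S_{\zeta_j}\tau\le t(n_j)+1$. Let $p_j$ be the largest power of $2$ not exceeding $V(n_j)$, so that $1=p_0<p_1<\cdots$. We use the ergodic odometer $z\mapsto z+1$ on the $2$-adic integers $\Z_2$ with Haar measure, and discard the null set $\Z$. Let $X(z)\in\per a$ be the concatenation, in increasing order of $j$, of all $\zeta_j$ with $p_j\mid z$. Put $\pi(z):=X(z)X(z+1)\cdots\in\Sigma$.

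The map $(z,i)\mapsto\sigma^i\pi(z)$ sends the tower of height $|X(z)|$ over the odometer equivariantly into $\Sigma$. The image $\mu$ of the tower measure is therefore invariant and ergodic, and
\[
\int\tau\,d\mu\le\int S_{X(z)}\tau\,dz\le\sum_j\frac{t(n_j)+1}{p_j}<\infty .
\]
Given $z$ and $n$, let $k\ge0$ be maximal with $|X(z)\cdots X(z+k-1)|\le n$. Among $z,\dots,z+k-1$ there are at least $\lfloor k/p_j\rfloor$ multiples of $p_j$, so $n_j\lfloor k/p_j\rfloor\le n$. It follows that $k+1\le V(n_j)(1+n/n_j)$ for all $j$, and \eqref{disc} gives $k+1\le8V(n)$. By Birkhoff's theorem, for a.e.\ $z$ there is $C(z)<\infty$ such that for all $n$,
\[
S_n\tau(\pi(z))\le\sum_{i=0}^kS_{X(z+i)}\tau\le C(z)(k+1)\le8C(z)V(n).
\]
Hence $\mu$ is slow.
\end{proof}

\subsection{A potential which closed orbits do not detect}

Along an orbit typical for a finite measure, every visit to $E$ is eventually followed by more visits than \eqref{G} allows. We cancel each such visit by a unit of negative mass. To make the resulting function continuous, we spread this mass over a stretch of the orbit preceding the visit.

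\begin{prop}\label{prop:invisible}
Let $\mu$ be slow. There is a bounded uniformly continuous $u\in\DV\cap L^1(\mu)$ such that $\int u\,d\mu>0$, while $\int u\,d\nu=0$ for every finite $\sigma$-invariant measure $\nu$.
\end{prop}

\begin{proof}
Take $E=[w]$, $L$ and $G$ from \eqref{G}. For $x\in E$ let
\[
d(x):=\inf\{n\in\N:S_n\1_E(x)>LV(n)\}\in\{2,3,\dots,\infty\}.
\]
The sets $E_j:=\{x\in E:n_j<d(x)\le n_{j+1}\}$, $j\ge0$, partition $E\setminus G$. For all $x\in\Sigma$ and $n\in\N$,
\begin{equation}\label{undecided}
\card\{0\le i<n:\ \sigma^ix\in E,\ d(\sigma^ix)>n-i\}\le LV(n).
\end{equation}
Indeed, if $i$ is the least element of this set, then its cardinality is at most $S_{n-i}\1_E(\sigma^ix)\le LV(n-i)$. In particular,
\begin{equation}\label{Ej}
S_{n_j}\1_{E_j}\le LV(n_j).
\end{equation}
Define
\[
f_j:=\frac1{n_j}S_{n_j}\1_{E_j},\qquad f:=\sum_{j\ge0}f_j,\qquad u:=\1_E-f .
\]
The function $f_j$ depends only on the first $n_j+n_{j+1}+|w|$ coordinates, and $0\le f_j\le LV(n_j)/n_j\le L2^{-j}$. So $u$ is bounded and uniformly continuous.

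For every invariant measure $\nu$ with $\nu(E)<\infty$ we have $\int f\,d\nu=\sum_j\nu(E_j)$, and hence $\int u\,d\nu=\nu(G)$. This is positive for $\nu=\mu$. If $\nu$ is finite, then $\lim_nS_n\1_E/n>0$ holds $\nu$-a.e.\ on $E$. Since $V(n)/n\to0$, we then have $\nu(G)=0$.

It remains to bound the distortion. We have
\[
S_nf(x)=\sum_{i\ge0}\sum_{j\ge0}\theta_j(i)\1_{E_j}(\sigma^ix),\qquad
\theta_j(i):=\frac{\card\{0\le l<n:l\le i<l+n_j\}}{n_j}.
\]
Here $\theta_j(i)\le\min\{1,n/n_j\}$, and $\theta_j(i)=0$ for $i\ge n+n_j$. By \eqref{Ej} and \eqref{lac}, the indices $i\ge n$ contribute a non-negative amount not exceeding
\[
\sum_jLV(n_j)\min\{1,n/n_j\}\le4LV(n).
\]
Each index $i<n$ contributes a number in $[0,1]$, since the $E_j$ are disjoint.

Let $x$ and $y$ have the same first $n$ letters, and put $n':=\max\{n-|w|,0\}$. Suppose that $i<n'$ and that either $\sigma^ix\notin E$ or $d(\sigma^ix)\le n'-i$. This fact, and in the second case the value of $d(\sigma^ix)$, can be read off from the first $n$ letters. So $i$ makes the same contribution for $x$ and for $y$. By \eqref{undecided}, at most $LV(n)+|w|$ indices $i<n$ remain. Thus $D_\omega f\le5LV(|\omega|)+|w|$ for all $\omega$. Since $D_\omega\1_E\le|w|$, we conclude that $u\in\DV$.
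\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, statements \textup{(B1)--(B4)}]
Let $\tau$ be tempered or in $\DV$.

(B1)$\Rightarrow$(B2). Remark \ref{rem:compact}, applied to $\pm(\Delta_g-\Delta_{g'})$, shows that $\Pc(g\mid\Phi)=\Pc(g'\mid\Phi)$.

(B2)$\Rightarrow$(B3). Suppose that $\mu$ is slow and take $u$ from Proposition \ref{prop:invisible}. For $\lambda>0$, the potential $g_{\lambda u}$ has integral zero along every closed orbit. But
\[
\PP(g_{\lambda u}\mid\Phi)\ge\lambda\,\frac{\int u\,d\mu}{\int\tau\,d\mu}>h(\Phi)=\PP(0\mid\Phi)
\]
for large $\lambda$. Note also that $\Pc(g_{\lambda u}\mid\Phi)\le h(\Phi)$, so the same potential violates (B1).

(B3)$\Rightarrow$(B1). Let $\Delta_g\in\DV$ and take $\beta$, $\mu$, $E$ as in Proposition \ref{prop:defect}. Suppose that $x\in E$ satisfies \eqref{birk} for $\tau$ and that $\liminf_kV(\ell_k(x))/k>0$. Then for $\ell_k(x)\le n<\ell_{k+1}(x)$ we have $S_n\tau(x)=O(k)=O(V(n))$. So (B3) forces $\liminf_kV(\ell_k)/k=0$ a.e.\ on $E$. Under either hypothesis on $\tau$,
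\[
D_{\omega^k(x)}(\Delta_g-\beta\tau)\le CV(\ell_k(x))+o(k)\quad\text{a.e.}
\]
Proposition \ref{prop:defect} now gives $\cF(\mu,g)\le\beta$.

For tempered $\tau$, the equivalence of (B3) and (B4) is Proposition \ref{prop:slow}.
\end{proof}

\begin{rem}\label{rem:infinite}
Without $h(\Phi)<\infty$, (B1) does not imply (B4). Take the renewal shift on $\N$, whose first return loops at $1$ are $\gamma_n=(1,n,n-1,\dots,2)$. Let $\tau|_{[n]}=2^{-n}$ and $V(n)=o(\log n)$. Then $t$ is bounded, so (B4) fails.

Let $\Delta_g\in\DV$, take $\beta$ and $\mu$ as in Proposition \ref{prop:defect} with $E=[1]$, and put $\psi:=\Delta_g-\beta\tau\in\DV$. By Lemma \ref{lem:kraft}, for every $n$ there is $r\le n$ with $\uS_{\gamma_r}\psi\le-\log n$. Apart from its first letter, $\gamma_r$ is a suffix of $\gamma_n$. Hence $S_n|\psi|\ge\log n-CV(n)$ on $[\gamma_n]$. It follows that $\log\ell_1$, and therefore $V(\ell_1)$, is integrable over $E$. Since $V$ is subadditive,
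\[
V(\ell_k)\le V(ks)+\sum_{i<k}\big(V(\ell_1)\1_{\{\ell_1>s\}}\big)\circ\sigma_E^i\qquad(s\in\N).
\]
Letting $k\to\infty$ and then $s\to\infty$ gives $V(\ell_k)/k\to0$ a.e. So (B1) holds by Proposition \ref{prop:defect}.
\end{rem}

\section{The variational principle}\label{sec:A}

We turn to (A1)--(A3). The counterexample rewards an orbit for repeating a code word after a long loop of short duration. A closed orbit repeats itself automatically, so it can earn the reward and still choose the code word freely. Under an invariant measure, time spent on repetitions produces almost no entropy.

\begin{prop}\label{prop:echo}
Assume that $h(\Phi)<\infty$ and $\liminf_nt(n)/V(n)<\infty$. There is a potential $g$, with $\Delta_g\in\DV$ bounded and uniformly continuous, such that $\PP(g\mid\Phi)<\cP_\tau(\Delta_g,\per a)$. If $\tau$ is tempered, we can also arrange that $\PP(g\mid\Phi)<\cP^\circ_\tau(\Delta_g,\per a)$.
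\end{prop}

\begin{proof}
By assumption there are $K\ge1$ and loops $\zeta_j\in\per a$, $j\ge1$, whose lengths $m_j\ge2$ form a lacunary sequence, such that $S_{\zeta_j}\tau\le KV(m_j)$. By \eqref{count}, $S_{\zeta_j}\tau\to\infty$. Put $\lambda:=h(\Phi)+1$.

\emph{Step 1: code words.}
Every loop at $a$ factorises uniquely into \emph{simple} loops, that is, loops containing $a$ only once. There are two distinct simple loops $\mathtt0$ and $\mathtt1$, for otherwise $t$ would grow linearly. Let $U_k\subset\per a$ consist of the $2^k$ \emph{code words}
\[
\mathtt{11}\,c_1\cdots c_k\,\mathtt{000},\qquad c_i\in\{\mathtt{01},\mathtt{001}\}.
\]
In a code word, $\mathtt{11}$ occurs only at the start and $\mathtt{000}$ only at the end. Consequently, in a string of simple loops, two occurrences of code words are disjoint or identical.

The points of $\Sigma$ which use only the letters of $\mathtt0$ and $\mathtt1$ form a compact set. For some $r$, the function $\tau$ is bounded away from zero on the union of the cylinders of length $r$ which meet this set. Hence there is $B\ge1$ such that
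\begin{equation}\label{code}
k/B\le\uS_u\tau\le S_u\tau\le Bk,\qquad|u|\le Bk\qquad(k\ge B,\ u\in U_k).
\end{equation}

\emph{Step 2: the potential.}
Let $L\ge4K\max\{B,\lambda\}$ be an integer, and put $k_j:=L\lceil V(m_j)\rceil$. The $k_j$ are strictly increasing, $k_j\ge Lj$, and $LV(m_j)\le k_j\le2LV(m_j)$. Define
\[
F_j:=\sum_{u\in U_{k_j}}\uS_u\tau\cdot\1_{[u\zeta_jua]},\qquad
f_j:=\frac1{m_j}\max_{0\le i<m_j}F_j\circ\sigma^i,\qquad f:=\sum_{j\ge1}f_j,
\]
and let $g:=g_{\lambda f}$. The cylinders in $F_j$ are disjoint, so $0\le f_j\le2BL\,V(m_j)/m_j$. Also, $f_j$ depends only on the first $(4BL+2)m_j$ coordinates. Thus $f$ is bounded and uniformly continuous, and
\[
D_\omega f\le\sum_j2BL\frac{V(m_j)}{m_j}\min\{|\omega|,(4BL+2)m_j\}.
\]
By \eqref{lac}, $f\in\DV$.

\emph{Step 3: echoes.}
Let $\omega\in\per a$. An \emph{echo of level $j$} in $\omega$ is the second copy of $u$ in an occurrence of $u\zeta_jua$ in $\omega a$, where $u\in U_{k_j}$. An echo determines $j$ and this occurrence. Distinct echoes are disjoint by Step 1. So we can write
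\begin{equation}\label{parse}
\omega=\eta_0u_1\eta_1\cdots u_r\eta_r,\qquad\eta_i\in\per a\cup\{\emptyset\},
\end{equation}
where $u_1,\dots,u_r$ are the echoes, of levels $j_1,\dots,j_r$. Put $R(\omega):=\sum_i\uS_{u_i}\tau$. Then $R(\omega)\le\uS_\omega\tau$.

Let $\mu\in\cE(\tau)$. By invariance, $\int f\,d\mu\le\sum_j\int F_j\,d\mu$. If $\mu([a])=0$, this sum vanishes and $\cF(\mu,g)\le h(\Phi)$. Otherwise choose a base $E\subset[a]$. For each $J$ there is a constant $C_J$ with
\[
R(\omega^k(x))\ge\sum_{j\le J}S_{\ell_k}F_j(x)-C_J,
\]
since only boundedly many of the occurrences counted on the right extend beyond $\omega^k(x)a$. By \eqref{birk},
\begin{equation}\label{R}
\int f\,d\mu\le\liminf_{k\to\infty}\frac1kR(\omega^k(x))\le\int\tau\,d\mu\quad\text{for a.e.\ }x\in E.
\end{equation}
In particular, $\PP(g\mid\Phi)\le h(\Phi)+\lambda<2\lambda$.

\emph{Step 4: the induced pressure.}
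Let $u\in U_{k_j}$ and $x\in[\zeta_ju\zeta_jua]$. For $1\le l<m_j$ we have $f_j(\sigma^lx)\ge\uS_u\tau/m_j$. Hence
\[
S_{\zeta_j}f\ge\frac{k_j}{2B}\ge\frac L{2BK}S_{\zeta_j}\tau\ge2S_{\zeta_j}\tau .
\]
Taking $T=S_{\zeta_j}\tau\to\infty$ gives $\cP_\tau(\lambda f,\per a)\ge2\lambda$. This proves the first assertion.

\emph{Step 5: closed orbits.}
From now on $\tau$ is tempered. Put $\delta:=1/(8(B+K))$, which does not depend on $L$. Let $u\in U_{k_j}$ and $\omega:=u\zeta_j$. Then $F_j(\overline\omega)=\uS_u\tau$ and $|\omega|\ge m_j$, so $S_{|\omega|}f(\overline\omega)\ge\uS_u\tau$. The period $\tau_\omega:=S_{|\omega|}\tau(\overline\omega)$ satisfies
\[
k_j/B\le\tau_\omega\le S_u\tau+Kk_j/L\le(B+K)k_j .
\]
By temperedness and \eqref{code}, $D_u\tau=o(k_j)$ uniformly in $u$. Therefore
\begin{align*}
\lambda S_{|\omega|}f(\overline\omega)-(\lambda+2\delta)\tau_\omega
&\ge-\lambda D_u\tau-\frac{\lambda K}Lk_j-2\delta(B+K)k_j\\
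&\ge-\frac{k_j}2-o(k_j).
\end{align*}
There are $2^{k_j}$ such loops, and $\log2>1/2$. So for $\beta=\lambda+2\delta$ the closed orbit version of the series in \eqref{tail} diverges for every $T_0$. Hence $\cP^\circ_\tau(\lambda f,\per a)\ge\lambda+2\delta$.

\emph{Step 6: $\PP(g\mid\Phi)\le\lambda+\delta$ for large $L$.}
By temperedness, $\lambda\uS_\eta\tau\ge(h(\Phi)+\frac12)S_\eta\tau-C$ for $\eta\in\per a$. So \eqref{count} shows that
\[
M:=1+\sum_{\eta\in\per a}\exp(-\lambda\uS_\eta\tau)<\infty .
\]
This number does not depend on $L$, and we choose $L$ so large that
\[
\varrho:=M\sum_{j\ge1}\e^{-\delta Lj/B}<1 .
\]
Let $q(\omega):=\exp(\lambda R(\omega)-(\lambda+\delta)\uS_\omega\tau)$ for $\omega\in\per a$. With the notation of \eqref{parse} and $\uS_\emptyset\tau:=0$, we get from \eqref{code} that
\[
q(\omega)\le\prod_{i=0}^r\exp(-\lambda\uS_{\eta_i}\tau)\prod_{i=1}^r\e^{-\delta Lj_i/B}.
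\]
The list $(\eta_0,j_1,\eta_1,\dots,j_r,\eta_r)$ determines $\omega$. Indeed, the part of $\omega$ preceding the echo $u_i$ ends with $u_i\zeta_{j_i}$, and no code word is a proper suffix of another. So $u_1,u_2,\dots$ can be recovered one after the other. It follows that $\sum_\omega q(\omega)\le M\sum_{r\ge0}\varrho^r<\infty$.

For $\mu$ with a base $E\subset[a]$, Lemma \ref{lem:barron}, \eqref{R} and \eqref{birk} now give
\[
h(\sigma_E,\mu|_E)+\lambda\int f\,d\mu-(\lambda+\delta)\int\tau\,d\mu\le0 .
\]
That is, $\cF(\mu,g)\le\lambda+\delta$. Measures with $\mu([a])=0$ were treated in Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, statements \textup{(A1)--(A3)}]
By Proposition \ref{prop:echo}, (A1) implies (A3), and so does (A2) if $\tau$ is tempered. Conversely, assume (A3). By \eqref{tb}, for all $b\in I$ and $\epsilon>0$,
\[
V(|\omega|)\le\epsilon S_\omega\tau+C_{b,\epsilon}\qquad(\omega\in\per b).
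\]
Whether $\tau$ is tempered or lies in $\DV$, we thus have $D_\omega\tau\le\frac12S_\omega\tau+C'_b$ on $\per b$. This means $S_\omega\tau\le2\uS_\omega\tau+2C'_b$. Hence every element of $\DV$ is tempered, and Theorem \ref{thm:general} gives (A1) and (A2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uc}]
If $\inf_nt(n)/n>0$, then (A3) and (B4) hold for every gauge, and each bounded uniformly continuous function lies in some $\DV$.

Otherwise $\hat t(n)/n$ decreases to $0$. By \eqref{count} we have $\hat t(1)\ge t(1)>0$. So $V(n):=(n\hat t(n)/\hat t(1))^{1/2}$ is a gauge, and
\[
t(n_j)/V(n_j)\le\hat t(1)V(n_j)/n_j\le\hat t(1)2^{-j}.
\]
Thus (A3) and (B4) both fail. Propositions \ref{prop:invisible} and \ref{prop:echo} provide counterexamples with $\Delta_g$ bounded and uniformly continuous.
\end{proof}

\begin{example}[Renewal shift]\label{ex}
Let $\Sigma$ be the renewal shift of Remark \ref{rem:infinite}, and let $a=1$.

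First let $\tau|_{[1]}=\log2$ and $\tau|_{[n]}=\log\frac{n+1}{n-1}$ for $n\ge2$, as in \cite[Example 3.4]{JKL}. The loop $\gamma_n$ has duration $\log(n(n+1))$. So $h(\Phi)=1$ and $t(n)\asymp\log(n+1)$. Let $V(n)$ be asymptotic to a constant multiple of $\log n\,(\log\log n)^\kappa$. Then $V(n_{j+1})/V(n_j)\to2$, so $\log\log n_j\asymp j$ and $t(n_j)/V(n_j)\asymp j^{-\kappa}$. Hence (A1) holds if and only if $\kappa<0$, and (B1) holds if and only if $\kappa\le1$.

Next let $\tau|_{[n]}=n^{-\theta}$ with $0<\theta<1$, so that $h(\Phi)<\infty$ and $t(n)\asymp n^{1-\theta}$. For $0<\alpha<1$, the potentials with $\sup_nn^\alpha\var_n\Delta_g<\infty$ have $\Delta_g\in\DV$, where $V(n)=n^{1-\alpha}$. For this gauge $n_{j+1}/n_j$ is bounded. The bounds on the size of $f_j$ and on the number of coordinates it depends on then show that the counterexamples of Propositions \ref{prop:invisible} and \ref{prop:echo} belong to this class of potentials. So \eqref{VP} holds throughout the class if and only if $\alpha>\theta$, and \eqref{EP} does if and only if $\alpha\ge\theta$.
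\end{example}

\section{Proof of Theorem \ref{thm:entropy}}\label{sec:entropy}

The graph of $\Sigma$ consists of a vertex $a$ and, for each $j\ge0$, two simple loops $\gamma_j^+,\gamma_j^-$ at $a$ of length $N_j$. These are said to be of \emph{type} $j$. Distinct simple loops share only the vertex $a$. Since $\sum_nv_n=\infty$, we can choose $N_j\ge j+2$ inductively, with $N_0$ and $N_1$ coprime, such that
\begin{equation}\label{Nj}
\sum_{r=1}^{N_j-1}v_{r+b_j}\ge2^j,\qquad\text{where }b_j:=2+\sum_{i<j}2^{j-1-i}N_i .
\end{equation}
The shift $\Sigma$ is mixing.

Let $\ord$ denote the $2$-adic valuation. In a point of $\Sigma$, call a simple loop of type $j$ \emph{good} if the next $2^j-1$ simple loops have types $\ord1,\dots,\ord(2^j-1)$ and the one after them has type greater than $j$. Otherwise call it \emph{bad}. The type of a simple loop is determined by its second letter. So the $b_j$ letters following a loop of type $j$ decide whether it is good.

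We define a function $f$, similar in spirit to Hofbauer's potentials \cite{Hof}, and a function $\tau_0$ of the first coordinate. On $[a]$ let $f:=0$ and $\tau_0:=1/2$. Otherwise $x_1$ is the $r$-th letter from the end of a loop of type $j$, where $1\le r<N_j$, and we put
\[
f(x):=\begin{cases}v_{r+b_j}&\text{if this loop is bad in }x,\\0&\text{if it is good,}\end{cases}
\qquad\tau_0(x):=\frac{j+1/2}{N_j-1}.
\]
On $[x_1]$ the function $f$ depends only on the first $r+b_j$ letters. Hence $\var_nf\le v_n$ for all $n$. The sum of $\tau_0$ along a loop of type $j$ is $j+1$. Choose $\lambda>0$ with $2\sum_{j\ge0}\e^{-\epsilon(j+1+\lambda)}<1$, and put
\[
\tau:=\tau_0+\lambda f,\qquad\tau_1:=\tau_0+\lambda\1_{[a]}.
\]
Then $\tau$, $\tau_0$ and $\tau_1$ are bounded height functions, and $\var_n\tau\le\lambda v_n$. Let $\Phi_0$ and $\Phi_1$ be the semi-flows under $\tau_0$ and $\tau_1$.

Factorising into simple loops, we see that $\sum_{\omega\in\per a}\exp(-\epsilon S_\omega\tau_1)<\infty$, and that $\sum_{\omega\in\per a}\exp(-\beta S_\omega\tau_0)<\infty$ for $\beta>\log3$. By Theorem \ref{thm:general}, $h(\Phi_1)\le\epsilon$ and $h(\Phi_0)\le\log3$. Since $\tau\ge\tau_0$, Fact \ref{fact} gives $h(\Phi)\le\log3$.

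\emph{Closed orbits and compact sets.}
Let $\omega\in\per a$ consist of $k$ simple loops. Start at any of them in $\overline\omega$, and whenever the current loop is good and of type $j$, move $2^j$ loops ahead. The type increases strictly with each move. So we arrive at a bad loop, of type $J$ say, after advancing by at most $2^J-1$ loops in total. Counting positions modulo $k$, a bad loop of type $J$ is thus reached from at most $2^J$ starting positions. By \eqref{Nj}, the sum of $f$ along it is at least $2^J$. Hence $S_{|\omega|}f(\overline\omega)\ge k$, and
\[
S_\omega\tau\ge S_{|\omega|}\tau(\overline\omega)\ge S_{|\omega|}\tau_1(\overline\omega)=S_\omega\tau_1 .
\]
It follows that $\cP_\tau(0,\per a)$ and $\cP^\circ_\tau(0,\per a)$ are at most $\epsilon$. The same holds for every letter $b$, because a cyclic rotation by a fixed number of letters maps $\per b$ injectively into $\per a$ and preserves the period.

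If $m_\nu$ is carried by a compact invariant set, then Remark \ref{rem:compact} gives $\int\tau\,d\nu\ge\int\tau_1\,d\nu$. So $\Pc(0\mid\Phi)\le h(\Phi_1)\le\epsilon$ by Fact \ref{fact}.

\emph{A measure with large entropy.}
Let $z\in\Z_2$ have Haar distribution, and let $s_0,s_1,\dots$ be fair signs, independent of each other and of $z$. Let $P$ be the law on $[a]$ of
\[
\gamma^{s_0}_{\ord z}\,\gamma^{s_1}_{\ord(z+1)}\,\gamma^{s_2}_{\ord(z+2)}\cdots .
\]
The system $(\sigma_{[a]},P)$ is a factor of the product of the odometer and a Bernoulli shift, so it is ergodic. It has the process of signs as a factor, so its entropy is at least $\log2$.

If $\ord z=j$, then $\ord(z+i)=\ord i$ for $0<i<2^j$, and $\ord(z+2^j)>j$. Hence $P$-almost surely all loops are good. The Kac measure $\mu$ of $P$ therefore satisfies $f=0$ $\mu$-a.e., and
\[
\int\tau\,d\mu=\sum_{j\ge0}(j+1)2^{-j-1}=2 .
\]
Fact \ref{fact} gives $h(\Phi)\ge h(\varphi_1,m_\mu)\ge\frac12\log2$. \qed

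\begin{thebibliography}{BRW04}

\bibitem[Aar97]{Aar}
J.~Aaronson, \emph{An introduction to infinite ergodic theory}, Mathematical Surveys and Monographs, vol.~50, Amer. Math. Soc., 1997.

\bibitem[BI06]{BI}
L.~Barreira and G.~Iommi, \emph{Suspension flows over countable Markov shifts}, J. Stat. Phys. \textbf{124} (2006), 207--230.

\bibitem[BRW04]{BRW}
L.~Barreira, L.~Radu, and C.~Wolf, \emph{Dimension of measures for suspension flows}, Dyn. Syst. \textbf{19} (2004), 89--107.

\bibitem[FFY02]{FFY}
D.~Fiebig, U.-R. Fiebig, and M.~Yuri, \emph{Pressure and equilibrium states for countable state Markov shifts}, Israel J. Math. \textbf{131} (2002), 221--257.

\bibitem[GP03]{GP}
A.~Gogatishvili and L.~Pick, \emph{Discretization and anti-discretization of rearrangement-invariant norms}, Publ. Mat. \textbf{47} (2003), 311--358.

\bibitem[Hof77]{Hof}
F.~Hofbauer, \emph{Examples for the nonuniqueness of the equilibrium state}, Trans. Amer. Math. Soc. \textbf{228} (1977), 223--241.

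\bibitem[IJT15]{IJT}
G.~Iommi, T.~Jordan, and M.~Todd, \emph{Recurrence and transience for suspension flows}, Israel J. Math. \textbf{209} (2015), 547--592.

\bibitem[IJV26]{IJV}
G.~Iommi, T.~Jordan, and A.~Velozo, \emph{Pressure at infinity and large deviations}, arXiv:2609.16220.

\bibitem[ITV22]{ITV}
G.~Iommi, M.~Todd, and A.~Velozo, \emph{Escape of entropy for countable Markov shifts}, Adv. Math. \textbf{405} (2022), 108507.

\bibitem[JKL14]{JKL}
J.~Jaerisch, M.~Kesseb\"ohmer, and S.~Lamei, \emph{Induced topological pressure for countable state Markov shifts}, Stoch. Dyn. \textbf{14} (2014), 1350016. Statements are numbered as in arXiv:1010.2162.

\bibitem[Kem11]{Kem}
T.~Kempton, \emph{Thermodynamic formalism for suspension flows on countable Markov shifts}, Nonlinearity \textbf{24} (2011), 2763--2775.

\bibitem[Kre67]{Kre}
U.~Krengel, \emph{Entropy of conservative transformations}, Z. Wahrscheinlichkeitstheorie und Verw. Gebiete \textbf{7} (1967), 161--181.

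\bibitem[Sav98]{Sav}
S.~V. Savchenko, \emph{Special flows constructed from countable topological Markov chains}, Funktsional. Anal. i Prilozhen. \textbf{32} (1998), no.~1, 40--53.

\bibitem[Shi96]{Shi}
P.~C. Shields, \emph{The ergodic theory of discrete sample paths}, Graduate Studies in Mathematics, vol.~13, Amer. Math. Soc., 1996.

\bibitem[Tak20]{Tak}
H.~Takahasi, \emph{Entropy-approachability for transitive Markov shifts over infinite alphabet}, Proc. Amer. Math. Soc. \textbf{148} (2020), 3847--3857.

\bibitem[Vel24]{Vel}
A.~Velozo, \emph{Pressure at infinity on countable Markov shifts}, arXiv:2410.16552.

\bibitem[XC15]{XC}
Z.~Xing and E.~Chen, \emph{Induced topological pressure for topological dynamical systems}, arXiv:1502.02204.

\end{thebibliography}
\end{document}
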